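\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\g{\mathfrak{g}}
\newcommand\f{\mathfrak{f}}
\newcommand\rad{\mathfrak{r}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cV{\mathcal{V}}
\newcommand\bX{\mathbf{X}}
\newcommand\bY{\mathbf{Y}}
\newcommand\bU{\mathbf{U}}
\newcommand\bV{\mathbf{V}}
\newcommand\pr{\operatorname{pr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\sgn{\operatorname{sgn}}

\title{Maximally Symmetric Hyperbolic Equations\\ of Generic Type: a Short Proof}
\author{Claude}
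\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Vranceanu and The on scalar second order hyperbolic equations in the plane of generic type (class 7-7): the contact symmetry algebra has dimension at most nine, and the equations attaining this bound form an explicit list, have one of two symmetry algebras, and are Darboux integrable. The bound comes from a canonical frame on an open subset of a characteristic plane bundle. Dilation of the planes grades this frame. In the maximally symmetric case the grading determines the symmetry algebra, and the equation is recovered as an orbit. No structure equations have to be reduced or integrated.
\end{abstract}

\section{Introduction}

This paper contains a short, self-contained proof of the classification of the most symmetric hyperbolic equations of generic type.

Scalar second order hyperbolic equations in the plane fall into three contact-invariant classes: Monge--Amp\`ere (6-6), Goursat (6-7) and generic (7-7); see Gardner--Kamran \cite{GK}. The first class contains equations with infinite-dimensional symmetry, such as the wave equation. In 1937 Vranceanu \cite{Vr} found that a generic equation has at most nine independent symmetries, and he obtained normal forms for the extremal case. His work was corrected and completed by The \cite{The08}, who found a missing sign invariant $\epsilon$, determined the true range of the parameter, and computed the symmetry algebras.

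To state the result, let $(x,y,z,p,q,r,s,t)$ be the usual coordinates on $J^2=J^2(\R^2,\R)$. For $\alpha\in\R$, let $\g_\alpha$ be the span of
\begin{equation}\label{gens}
\begin{gathered}
X_1=\partial_x,\quad X_2=\partial_y,\quad X_3=\partial_z,\quad X_4=x\partial_z,\quad X_5=y\partial_z,\quad X_6=x\partial_x+y\partial_y+2z\partial_z,\\
X_7=y\partial_y+3z\partial_z,\qquad X_8=x\partial_y-\tfrac{\alpha}{2}y^2\partial_z,\qquad
X_9=x^2\partial_x+xy\partial_y+\big(xz-\tfrac{\alpha}{6}y^3\big)\partial_z .
\end{gathered}
\end{equation}

\begin{theorem}[Vranceanu, The]\label{main}
Let $\g$ be the contact symmetry algebra of a connected generic hyperbolic equation.
\begin{enumerate}
\item[1)] $\dim\g\le 9$.
\item[2)] If $\dim\g=9$, the equation is locally contact-equivalent to exactly one of the following, where $(\epsilon,a)\in\{\pm1\}\times(0,1]$:
\begin{align}
(\epsilon,a)=(1,1):&\qquad 3rt^3+1=0,\label{nf1}\\
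(\epsilon,a)\ne(1,1):&\qquad (\epsilon+a)^2(2s-t^2)^3+\epsilon a\,(3r-6st+2t^3)^2=0.\label{nf2}
\end{align}
Each of these is generic hyperbolic and has a nine-dimensional symmetry algebra.
\item[3)] The symmetry algebra of \eqref{nf2} is $\g_1$. That of \eqref{nf1} is isomorphic to $\g_0$ and is spanned by $X_1,\dots,X_6$, $xy\partial_z$, $2y\partial_y+3z\partial_z$, $x^2\partial_x+xz\partial_z$. Both consist of projectable point symmetries, and $\g_0\not\cong\g_1$.
\item[4)] If $\dim\g=9$, the equation is Darboux integrable.
\end{enumerate}
\end{theorem}

Equation \eqref{nf2} is taken on the region $\epsilon(2s-t^2)<0$. For $(\epsilon,a)\neq(-1,1)$ this only removes the singular points of the locus. For $(\epsilon,a)=(-1,1)$ the equation is read as $3r-6st+2t^3=0$, and the inequality selects its hyperbolic part.

The proof in \cite{The08} follows Vranceanu's plan. Cartan's equivalence method gives the bound. A long sequence of torsion normalizations and integrability conditions isolates the maximally symmetric structure equations, and these are integrated in coordinates. A separate calculation, assisted by computer algebra, then finds the symmetries (see Appendices D--F there). We know of no other published proof. The theorem is quoted in \cite{Kr} and \cite{The12}, and the latter also reports that $\g_1$ is a parabolic subalgebra of the split real form of $G_2$.

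We reverse this order, finding first the symmetries and then the equation. Section~\ref{sec:generic} recalls the characteristics and normalizes two vertical vector fields. In Section~\ref{sec:bound} these fields give a partial connection on a characteristic plane bundle, and hence a frame on a nine-dimensional manifold. This proves the bound. Section~\ref{sec:max} treats the case of equality. The frame then spans a graded Lie algebra with components of dimensions $1,4,3,1$. A trace argument puts the component of degree one in normal form, and this yields \eqref{gens} directly. Linear algebra in a plane identifies the generic hyperbolic orbits as
\begin{equation}\label{model}
\Sigma_{\lambda,\mu}:\quad (r,s,t)=\lambda\gamma(u)+\mu\gamma(v),\quad u\neq v,\qquad\text{where }\gamma(u)=\big(\tfrac13u^3,\tfrac12u^2,u\big),
\end{equation}
with constants $\lambda,\mu\ne0$. The remaining assertions are read off from \eqref{model}.

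Several ingredients are borrowed. The description of characteristics by vector fields is classical (see \cite{St} for Vessiot's version), and the use of rank one directions in the fibres of $J^2\to J^1$ is as in \cite{The12}. The fields normalized in Section~\ref{sec:generic} correspond, up to signs, to two members of the frame dual to the adapted coframe of \cite{Vr,The08}. Treating symmetry algebras as graded algebras of contact vector fields is a standard technique \cite{Ta,DK}. The curve $\gamma$ is that of Cartan's involutive system \cite{Ca}. The parametrization \eqref{model} is a rescaling of one reached by integration in \cite[Section~7]{The08}, where the Amp\`ere transformation and the first integrals used below also appear. What is new here is the construction of the frame and the passage from its grading to the classification. No result of \cite{Vr,The08} is assumed.

Everything is smooth and real, and equivalences are local. Angle brackets denote spans. We use two elementary facts about frames (see \cite{Ol}).
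\begin{itemize}
\item[(F1)] On a connected manifold, a vector field that commutes with a frame and vanishes at one point is zero. Likewise, a frame-preserving map is determined by the image of one point.
\item[(F2)] If two frames have the same constant structure coefficients, then a local diffeomorphism carries one to the other, and any given point to any given point.
\end{itemize}

\section{Hyperbolic equations of generic type}\label{sec:generic}

An \emph{equation} is a hypersurface $\Sigma\subset J^2$, given locally by $F=0$ with $(F_r,F_s,F_t)\ne0$. Thus the projection $\pi:\Sigma\to J^1$ is a submersion. The equation is \emph{hyperbolic} if $F_s^2>4F_rF_t$ on $\Sigma$. Let $\cD\subset T\Sigma$ be the common kernel of
\[
\theta=dz-p\,dx-q\,dy,\qquad dp-r\,dx-s\,dy,\qquad dq-s\,dx-t\,dy .
\]
A \emph{contact equivalence} is a diffeomorphism preserving $\cD$. The \emph{contact symmetry algebra} $\g$ consists of the vector fields on $\Sigma$ whose local flows preserve $\cD$.

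Put $\cV=\ker\pi_*$ and $\cH=\ker\theta$, so that $\cV\subset\cD\subset\cH$ have ranks $2,4,6$. The form $\omega(A,B)=\theta([A,B])$ on $\cH$ is pulled back from the symplectic form on the contact distribution of $J^1$. Its kernel is $\cV$, and $\cD$ is its own $\omega$-orthogonal. A point $\sigma\in\Sigma$ is identified with the Lagrangian plane $\pi_*\cD_\sigma$, which is spanned by
\[
D_x=\partial_x+p\partial_z+r\partial_p+s\partial_q,\qquad D_y=\partial_y+q\partial_z+s\partial_p+t\partial_q .
\]
For $A\in\cV$, define a bilinear form on $\cD/\cV$ by $\beta_A(B,B')=\omega([A,B],B')$. Evaluating on $D_x,D_y$ gives
\begin{equation}\label{beta}
\beta_A=A(r)\,dx^2+2A(s)\,dx\,dy+A(t)\,dy^2 .
\end{equation}
For a section $B$ of $\cD$, we have $[A,B]\in\cD$ if and only if $\beta_A(B,\cdot)=0$.

\begin{lemma}[Characteristics]\label{lem:char}
A hyperbolic equation locally has a splitting $\cD=\cD_1\oplus\cD_2$, unique up to order, with
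\[
\cD_1=\langle X,U\rangle,\qquad \cD_2=\langle Y,V\rangle,\qquad \cV=\langle U,V\rangle,\qquad [\cD_1,\cD_2]\subset\cD .
\]
The fields $X'=[U,X]$ and $Y'=[V,Y]$ satisfy
\begin{equation}\label{omega}
\omega(X',X)\neq0,\qquad \omega(Y',Y)\ne0,\qquad \omega(X',Y)=\omega(Y',X)=0 .
\end{equation}
In particular $X',Y'$ form a basis of $\cH/\cD$, and $[X',X]$ spans $T\Sigma/\cH$.
\end{lemma}

\begin{proof}
By \eqref{beta}, hyperbolicity says that $\beta_A$ has rank one on exactly two lines in $\cV$. The conditions $[U,Y],[V,X]\in\cD$ force $U,V$ to span these lines, and force $Y,X$ to span the kernels of $\beta_U,\beta_V$ modulo $\cV$. These kernels are distinct because $\beta_U,\beta_V$ are independent. For any such choice \eqref{omega} holds, so $X',Y'$ form a basis of $\cH/\cD$. Now $[X,Y]\in\cH$, and
\[
[X+fV,\,Y+gU]\equiv[X,Y]+fY'-gX'\mod\cD .
\]
Exactly one pair $f,g$ makes this vanish. Adding multiples of $U$ to $X$, or of $V$ to $Y$, has no effect on it.
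\end{proof}

An equivalence preserves $\cH=\cD+[\cD,\cD]$, and hence $\cV$. It therefore descends locally to a contact transformation of $J^1$. Since $\sigma=\pi_*\cD_\sigma$, it is the restriction of the prolongation of that transformation. In the same way, symmetries may be regarded locally as contact vector fields on $J^1$.

Define functions $b,c,\rho$ by
\[
[U,Y]\equiv bX \mod\langle U,Y,V\rangle,\qquad [V,X]\equiv cY\mod\langle X,U,V\rangle,\qquad \rho=\frac{\omega(X',X)}{\omega(Y',Y)} .
\]
We first express the usual definition of generic type in these terms. For $\varphi\in\cD^\perp$, Lemma~\ref{lem:char} shows that $d\varphi\wedge d\varphi$, restricted to $\cD$, equals $\varphi(X')\varphi(Y')$ times a fixed volume form. The two maximal isotropic subsystems of this quadratic form, called $M_1,M_2$ in \cite{The08}, are thus the annihilators of $\cD+\langle X'\rangle$ and $\cD+\langle Y'\rangle$.

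\begin{definition}
A hyperbolic equation is \emph{generic}, or of \emph{class 7-7}, if neither $\cD+\langle X'\rangle$ nor $\cD+\langle Y'\rangle$ has a nonzero Cauchy characteristic vector at any point.
\end{definition}

\begin{lemma}\label{lem:generic}
A hyperbolic equation is generic if and only if $bc$ vanishes nowhere.
\end{lemma}

\begin{proof}
The distribution $\Delta=\cD+\langle X'\rangle$ is the $\omega$-orthogonal of $Y$. A Cauchy characteristic of $\Delta$ is $\omega$-orthogonal to $\Delta$, so it lies in $\langle Y,U,V\rangle$. Since $[V,Y]\notin\Delta$, bracketing with $V$ and $Y$ shows that it is a multiple of $U$. We have $[U,\cD]\subset\Delta$ and $[U,X']\in\cH$. As $\mathcal L_U\theta=0$, differentiating $\omega(X',Y)=0$ along $U$ gives
\begin{equation}\label{growth}
\omega([U,X'],Y)=-\omega(X',[U,Y])=-b\,\omega(X',X).
\end{equation}
So $U$ is a Cauchy characteristic exactly where $b=0$. The argument for $c$ is symmetric.
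\end{proof}

From now on the equation is generic.

\begin{lemma}[Normalization]\label{lem:norm}
The fields $U,V$ can be chosen so that
\[
bc=1,\qquad \rho b^2=\epsilon\in\{\pm1\}.
\]
The sign $\epsilon$ is a contact invariant. The pair $(U,V)$ is unique up to a common sign and the interchange of $U$ and $V$.
\end{lemma}

\begin{proof}
Adding multiples of $U$ to $X$, or of $V$ to $Y$, does not change $b,c,\rho$. Rescaling $X,Y,U,V$ by functions $f,g,\phi,\psi$ multiplies $b,c,\rho$ by $\phi g/f$, $\psi f/g$, $\phi f^2/(\psi g^2)$ respectively. Hence
\begin{equation}\label{scale}
bc\mapsto\phi\psi\,bc,\qquad \rho b^2\mapsto\phi^3\psi^{-1}\rho b^2 .
\end{equation}
Once $bc=1$, we must take $\psi=1/\phi$, and $\rho b^2$ is multiplied by $\phi^4$. Interchanging $\cD_1$ and $\cD_2$ replaces $(b,c,\rho)$ by $(c,b,1/\rho)$, which preserves both conditions and the value of $\epsilon$.
\end{proof}

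For a normalized pair, write
\[
[U,V]=mU+nV .
\]
By Lemma~\ref{lem:norm}, the unordered pair $\{\epsilon m^4,\epsilon n^4\}$ is a contact invariant. Since there are only four normalized pairs, the flow of any symmetry preserves $U$, $V$, $\cD_1$ and $\cD_2$.

\section{Nine-dimensional maximal symmetry}\label{sec:bound}

We work on a connected open set $\Omega\subset\Sigma$ on which $X,Y$ and a normalized pair $U,V$ are defined. Let $\pr_i:\cD\to\cD_i$ be the projections. Because $[\cD_1,\cD_2]\subset\cD$, the formulas
\[
Pw=\pr_2[V,w]\quad(w\in\cD_1),\qquad Qw=\pr_1[U,w]\quad(w\in\cD_2)
\]
define bundle maps $P:\cD_1\to\cD_2$ and $Q:\cD_2\to\cD_1$. They satisfy $PU=-nV$ and $QV=mU$. Since $bc=1$, the map $QP$ is the identity modulo $U$. Hence there is a linear form $h$ on $\cD_1$ with
\begin{equation}\label{h}
w=QPw+h(w)U\qquad\text{for all }w\in\cD_1 .
\end{equation}

A section of either characteristic bundle can be differentiated along the other one by projecting the bracket. Formula \eqref{h} allows us to differentiate a section $w$ of $\cD_1$ along $\cD_1$ as well. Set
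\[
\nabla_Aw=\begin{cases}\pr_1[A,w], & A\in\cD_2,\\[2pt] Q\,\pr_2[A,Pw]+A\big(h(w)\big)\,U, & A\in\cD_1.\end{cases}
\]
Both expressions are tensorial in $A$. Both satisfy $\nabla_A(fw)=f\nabla_Aw+A(f)w$, the second one by \eqref{h}. Thus $\nabla$ is a partial connection on $\cD_1$ along $\cD$. Each $A\in\cD$ has a horizontal lift $\hat A$ to the total space of $\cD_1$, and these lifts are invariant under dilation of the fibres.

Replace $Y$ by $PX$, and consider the connected nine-dimensional manifold
\[
\cB=\{w=\zeta X+\eta U:\ \zeta>0\}\subset\cD_1|_\Omega .
\]
Let $E$ be minus the Euler field of the fibres, and let $N$ generate translation by $U$. Let $\bX,\bY,\bU,\bV$ be the fields whose values at $w$ are the horizontal lifts of $w,Pw,U,V$. These six fields do not depend on the choice of $X$. Explicitly,
\begin{equation}\label{fields}
E=-\zeta\partial_\zeta-\eta\partial_\eta,\quad N=\partial_\eta,\quad \bU=\hat U,\quad\bV=\hat V,\quad
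\bX=\zeta\hat X+\eta\hat U,\quad \bY=\zeta\hat Y-n\eta\hat V .
\end{equation}

\begin{proposition}[Canonical frame]\label{prop:frame}
The following nine vector fields form a frame on $\cB$. A field listed with degree $j$ satisfies $[E,A]=jA$.
\[
\begin{array}{|c|c|c|c|c|}\hline
\text{degree}&-2&-1&0&1\\ \hline
\text{fields}& T=[[\bU,\bX],\bX] & \bX,\ \bY,\ [\bU,\bX],\ [\bV,\bY] & E,\ \bU,\ \bV & N\\ \hline
\end{array}
\]
\end{proposition}

\begin{proof}
The fields $E,N$ span the fibre directions, and $\bX,\bY,\bU,\bV$ project to a basis of $\cD$. The brackets $[\bU,\bX]$ and $[\bV,\bY]$ project to $\zeta X'$ and $\zeta Y'$ modulo $\cD$, and $T$ projects to $\zeta^2[X',X]$ modulo $\cH$. So Lemma~\ref{lem:char} shows that we have a frame. The degrees follow from \eqref{fields}, $[E,\hat A]=0$ and the Jacobi identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 1]
The flow of $Z\in\g$ acts on $\cB$ by its differential and preserves the frame. Its generator $\tilde Z$ therefore commutes with the frame. By (F1), the value of $\tilde Z$ at any one point of $\cB$ determines $Z|_\Omega$. In particular, if $Z$ vanishes on an open subset of $\Omega$, it vanishes on $\Omega$. As $\Sigma$ is connected and covered by such sets $\Omega$, the restriction $Z|_\Omega$ determines $Z$. Hence $\dim\g\le\dim\cB=9$.
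\end{proof}

\begin{remark}
The same argument applies to finite transformations. An equivalence carries $\cB$ and its frame to one of eight such structures on the target, corresponding to the four normalized pairs and the two signs of $\zeta$. By (F1) it is determined by the image of one point of $\cB$. So the local symmetry group depends on at most nine parameters. No regularity assumption on invariants is needed.
\end{remark}

\section{The maximally symmetric case}\label{sec:max}

\subsection{The grading}

Suppose that $\dim\g=9$. Then the fields $\tilde Z$ span every tangent space of $\cB$, so every invariant function on $\cB$ is constant. This has two consequences.

First, the function $w\mapsto h(w)$ is constant on $\cB$ and linear on the fibres, so $h=0$. Taking $w=U$ in \eqref{h} gives $mn=-1$. In particular the constant $n$ is nonzero.

Second, the structure coefficients of the frame are constant. The frame therefore spans a graded Lie algebra
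\[
\f=\f_{-2}\oplus\f_{-1}\oplus\f_0\oplus\f_1 ,
\]
with components of dimensions $1,4,3,1$. The bracket $\f_{-1}\times\f_{-1}\to\f_{-2}=\R T$ is given by $\omega$ on $\cH/\cV$, up to a nonzero factor. Hence it is nondegenerate, and $L=\langle\bX,\bY\rangle$ is a Lagrangian plane. We need only three further facts about $\f$:
\begin{equation}\label{three}
[N,\bX]\in\bU+\R E,\qquad [N,\bY]\in-n\bV+\R E,\qquad [\bV,\bX]\in\bY+\R\bX .
\end{equation}
Indeed, $[N,\hat A]$ is always tangent to the fibres, so by \eqref{fields} the first two relations hold modulo $\langle E,N\rangle$. The third holds modulo $\langle\bX,\bU,E,N\rangle$ by the definition of $P$. Comparing degrees gives \eqref{three}.

\begin{lemma}\label{lem:K}
Let $K=\{A\in\f_{-1}:[N,A]=0\}$. Then $K$ is a Lagrangian complement to $L$ in $\f_{-1}$, and $[T,N]$ is a nonzero element of $K$.
\end{lemma}

\begin{proof}
The trace of $\ad E$ is $-2-4+1\neq0$, so $E$ is not a commutator. Thus $\ad N:\f_{-1}\to\f_0$ has rank at most two. By \eqref{three} it is injective on $L$. Hence $\f_{-1}=L\oplus K$.

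By \eqref{three}, $B=[[N,\bY],\bX]$ is a nonzero element of $L$. For $A\in K$, the Jacobi identity gives
\[
[A,B]=[[N,[A,\bY]],\bX]+[[N,\bY],[A,\bX]] .
\]
Here $[A,\bY]$ and $[A,\bX]$ are multiples of $T$, and $T$ commutes with $\bY$. If $[T,N]=0$, both terms vanish. Then $B$ commutes with $L\oplus K$, contradicting nondegeneracy. So $[T,N]\ne0$.

The bracket of two elements of $K$ is a multiple of $T$ that commutes with $N$, so it is zero. Thus $K$ is Lagrangian. Finally, $[T,N]\in\f_{-1}$ commutes with $K$ because $T$ and $N$ do. Therefore it lies in $K$.
\end{proof}

\subsection{Nine-dimensional symmetry algebras}

We do not distinguish a vector field in $x,y,z$ from its prolongations. Recall that a contact vector field $Z$ on $J^1$ is determined by its generating function $\theta(Z)$.

\begin{proposition}\label{prop:alg}
Suppose that $\dim\g=9$ and $\sigma\in\Sigma$. After a local contact transformation defined near $\sigma$, we have $\g=\g_\alpha$ for some $\alpha\in\R$.
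\end{proposition}

\begin{proof}
Fix $w_0\in\cB$ over $\sigma$. To $Z\in\g$ assign the element $A\in\f$ for which $\tilde Z+A$ vanishes at $w_0$. This is an isomorphism of Lie algebras. Indeed, the bracket of two fields vanishing at $w_0$ also vanishes there, and $[\tilde Z_1+A_1,\tilde Z_2+A_2]=[\tilde Z_1,\tilde Z_2]+[A_1,A_2]$.

Identify $\f$ with $\g$ in this way, and regard its elements as contact vector fields on $J^1$ near $\xi=\pi(\sigma)$. Then $\f_0\oplus\f_1$ vanishes at $\xi$, and a basis of $\f_{-2}\oplus\f_{-1}$ is a frame near $\xi$. The values of $\f_{-1}$ at $\xi$ fill the contact hyperplane, and those of $L$ fill the plane $\sigma$.

By Lemma~\ref{lem:K} there are bases $A_1=[T,N]$, $A_2$ of $K$ and $B_1,B_2$ of $L$ with $[B_i,A_j]=\delta_{ij}T$. All other brackets among these five fields vanish. By (F2) there are coordinates $(x,y,z,p,q)$ centred at $\xi$ in which
\[
B_1=\partial_x,\qquad B_2=\partial_y,\qquad T=\partial_z,\qquad A_1=x\partial_z+\partial_p,\qquad A_2=y\partial_z+\partial_q .
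\]
The contact distribution and the kernel of $\theta=dz-p\,dx-q\,dy$ agree at $\xi$, and both are invariant under these five fields. So they coincide, and the coordinates are contact coordinates. In them, $\sigma$ is the point $r=s=t=0$, and the five fields are $X_1,\dots,X_5$. The field $E-X_6$ commutes with them and vanishes at $\xi$, so $E=X_6$ by (F1).

It remains to find $N$. The field $N_0=x^2\partial_x+xy\partial_y+xz\partial_z$ satisfies
\[
[T,N_0]=A_1,\qquad [A_1,N_0]=[A_2,N_0]=0,\qquad [E,N_0]=N_0 ,
\]
and $N$ satisfies the same relations. Since $T,A_1,A_2$ preserve $\theta$, they annihilate $f=\theta(N-N_0)$. Hence $f=f(x,y)$ and $N=N_0+f\partial_z$. The last relation now reads $xf_x+yf_y=3f$. As $f$ is smooth at the origin, it is a cubic form.

Replace $z$ by $z+g(x,y)$, where $g$ is a quadratic form. This preserves $X_6$ and $\langle X_1,\dots,X_5\rangle$, and it replaces $f$ by $f+xg$. So we may assume $f=-\frac\alpha6y^3$, that is, $N=X_9$. Then $\g$ also contains
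\[
[X_2,X_9]=X_8,\qquad [X_1,X_9]=2X_6-X_7 .
\]
Thus $\g_\alpha\subset\g$, and both have dimension nine.
\end{proof}

\begin{lemma}\label{lem:iso}
We have $\g_\alpha\cong\g_1$ for $\alpha\ne0$, and $\g_0\not\cong\g_1$.
\end{lemma}

\begin{proof}
Rescaling $z$ gives the first claim. Projection to the $x$-line maps $\g_\alpha$ onto $\mathfrak{sl}(2,\R)$, with kernel $\rad=\langle X_7,X_2,X_3,X_4,X_5,X_8\rangle$. The last five of these fields are eigenvectors of $\ad X_7$ with eigenvalues $-1,-3,-3,-2,-1$. The brackets among them vanish, except for
\[
[X_2,X_5]=X_3,\qquad [X_8,X_5]=X_4,\qquad [X_2,X_8]=-\alpha X_5 .
\]
So $\rad$ is solvable, and is therefore the radical. Its second derived algebra $\langle X_3,X_4,\alpha X_5\rangle$ has dimension two for $\alpha=0$ and three for $\alpha=1$.
\end{proof}

\subsection{Normal forms}

The prolongation to $J^2$ of the contact field with generating function $f$ has $(r,s,t)$-components $(D_x^2f,D_xD_yf,D_y^2f)$. For $X_1,\dots,X_6$ these vanish. For $X_7,X_8,X_9$ they are
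\begin{equation}\label{R}
R_1,\quad -R_0,\quad -xR_1-yR_0,\qquad\text{where}\quad R_1=(3r,2s,t),\quad R_0=(2s,t,\alpha).
\end{equation}

\begin{proposition}\label{prop:model}
The equation $\Sigma_{\lambda,\mu}$ of \eqref{model} is generic hyperbolic. On each of its halves $u>v$ and $u<v$, its symmetry algebra is $\g_{\lambda+\mu}$ and acts transitively. With $k=-\lambda/\mu$, the pair $\{k,1/k\}$ is a complete local contact invariant of these equations.
\end{proposition}

\begin{proof}
Use coordinates $(x,y,z,p,q,u,v)$. By \eqref{beta},
\[
\beta_{\partial_u}=\lambda(u\,dx+dy)^2,\qquad\beta_{\partial_v}=\mu(v\,dx+dy)^2,
\]
so the equation is hyperbolic. The fields $D_x,D_y$ commute and annihilate $u,v$. In Lemma~\ref{lem:char} we may therefore take
\begin{equation}\label{modelchar}
\cD_1=\langle X=D_x-vD_y,\ \partial_u\rangle,\qquad \cD_2=\langle Y=D_x-uD_y,\ \partial_v\rangle .
\end{equation}
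Then $[\partial_u,Y]=[\partial_v,X]=-D_y=(Y-X)/(u-v)$. Hence $c=-b=1/(u-v)$ and $\rho=-k$, and the equation is generic. By \eqref{scale}, we have $\epsilon=\sgn k$, and a normalized pair is
\[
U=|k|^{-1/4}(u-v)\partial_u,\qquad V=-|k|^{1/4}(u-v)\partial_v .
\]
Its bracket is $[U,V]=-|k|^{1/4}U+|k|^{-1/4}V$. Thus $\{k,1/k\}=\{\epsilon m^4,\epsilon n^4\}$ is an invariant.

For $\alpha=\lambda+\mu$, the fields $R_0,R_1$ are tangent to the surface \eqref{model}, where
\begin{equation}\label{Ruv}
R_0=\partial_u+\partial_v,\qquad R_1=u\partial_u+v\partial_v .
\end{equation}
By \eqref{R}, $\g_\alpha$ consists of symmetries. It is the full symmetry algebra by part~1 of Theorem~\ref{main}. The fields \eqref{Ruv} are independent for $u\ne v$, so $\g_\alpha$ is transitive on each half.

The reflection $(x,y,z)\mapsto(x,-y,-z)$ induces $(u,v)\mapsto(-u,-v)$ and exchanges the halves. Rescaling $z$ multiplies $\lambda,\mu$ by a common factor, and $\Sigma_{\lambda,\mu}=\Sigma_{\mu,\lambda}$. So two such equations with the same pair $\{k,1/k\}$ are equivalent near any two points.
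\end{proof}

\begin{proposition}\label{prop:orbit}
Every generic hyperbolic equation with $\dim\g=9$ is locally equivalent to some $\Sigma_{\lambda,\mu}$.
\end{proposition}

\begin{proof}
Use the coordinates of Proposition~\ref{prop:alg} near $\sigma$. Invariance under $X_1,\dots,X_5$ shows that $\Sigma$ is locally given by $(r,s,t)\in S$, for a surface $S\subset\R^3$. Since $\g$ is transitive, \eqref{R} shows that $R_0,R_1$ form a frame on $S$.

The flows of $R_0,R_1$ preserve the line field $\langle\partial_r\rangle$. If $\partial_r$ were tangent to $S$ at one point, it would thus be tangent at all nearby points. As $\beta_{\partial_r}=dx^2$, we could then take $U=\partial_r$ and $Y\equiv D_y$ modulo $\cV$. But $[\partial_r,D_y]=0$ would give $b=0$, contradicting Lemma~\ref{lem:generic}.

The two rank one directions at $\sigma$ are therefore spanned by $\gamma'(u)=(u^2,u,1)$ and $\gamma'(v)$, for some numbers $u\ne v$. At this point write
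\[
(2s,t,\alpha)=\lambda\gamma'(u)+\mu\gamma'(v),\qquad (3r,2s,t)=\lambda_1\gamma'(u)+\mu_1\gamma'(v).
\]
Comparing the two expressions for $t$, and the two for $2s$, gives
\[
\lambda_1+\mu_1=\lambda u+\mu v,\qquad \lambda_1u+\mu_1v=\lambda u^2+\mu v^2 .
\]
Hence $\lambda_1=\lambda u$ and $\mu_1=\mu v$. It follows that $(r,s,t)=\lambda\gamma(u)+\mu\gamma(v)$ at $\sigma$, with $\lambda+\mu=\alpha$. Also $\lambda\mu\neq0$, because $R_0,R_1$ are independent. Now $S$ and the surface \eqref{model} pass through the same point, and $R_0,R_1$ form a frame on both. So they coincide near that point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts 2 and 3]
By Propositions~\ref{prop:model} and~\ref{prop:orbit}, the equivalence classes correspond bijectively to the numbers $k=\epsilon a$ with $(\epsilon,a)\in\{\pm1\}\times(0,1]$. It remains to eliminate $u,v$ from \eqref{model}.

If $k\ne1$, take $\lambda=-k/(1-k)$ and $\mu=1/(1-k)$. Then $\lambda+\mu=1$, so the symmetry algebra is $\g_1$. We have $t=\lambda u+\mu v$ and
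\[
2s-t^2=\lambda\mu(u-v)^2,\qquad 3r-6st+2t^3=\lambda\mu(\mu-\lambda)(u-v)^3 .
\]
(These are the second and third central moments of masses $\lambda,\mu$ placed at $u,v$.) Here $t$ and $u-v\neq0$ are free parameters. Eliminating $u-v$ gives
\[
(1+k)^2(2s-t^2)^3+k(3r-6st+2t^3)^2=0,\qquad k(2s-t^2)<0,
\]
which is \eqref{nf2}.

If $k=1$, take $\lambda=-\mu=\frac12$, so the symmetry algebra is $\g_0$. Then \eqref{model} is the equation $3(rt-s^2)=t^4$, $t\ne0$. The Amp\`ere transformation
\[
(\bar x,\bar y,\bar z,\bar p,\bar q)=(x,\,q,\,z-yq,\,p,\,-y),\qquad (\bar r,\bar s,\bar t)=\Big(\frac{rt-s^2}{t},\,\frac st,\,-\frac1t\Big)
\]
preserves $\theta$ and turns this equation into \eqref{nf1}. After dropping bars, the generating functions of $X_1,\dots,X_9$ become
\[
-p,\quad -y,\quad 1,\quad x,\quad -q,\quad 2z-xp-yq,\quad 3z-2yq,\quad -xy,\quad x(z-xp).
\]
Up to sign and order, these belong to the vector fields listed in part~3. Lemma~\ref{lem:iso} completes the proof.
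\end{proof}

\subsection{Darboux integrability}

\begin{definition}
A hyperbolic equation is \emph{Darboux integrable} (at level two) if each of $\cD_1,\cD_2$ has two first integrals whose differentials are independent on $\cD$.
\end{definition}

This agrees with the definition in \cite{The08}, where the annihilators of $\cD_1,\cD_2$ are the systems denoted $C(I_F,dM_i)$. For equation \eqref{nf1}, Darboux integrability goes back to Goursat \cite{Go}.

\begin{proof}[Proof of Theorem~\ref{main}, part 4]
By Proposition~\ref{prop:orbit} it suffices to consider $\Sigma_{\lambda,\mu}$. By \eqref{modelchar}, the functions $v$ and $y+vx$ are first integrals of $\cD_1$. Their differentials are independent on $\cD_2$, since
\[
\partial_v(v)=1,\qquad Y(v)=0,\qquad Y(y+vx)=v-u\neq0 .
\]
Symmetrically, $u$ and $y+ux$ are first integrals of $\cD_2$ with differentials independent on $\cD_1$.
\end{proof}

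\begin{remark}
By \eqref{omega} and \eqref{growth}, the fields $X,U,X',[X',X],[U,X']$ are independent. So the second derived system of $\cD_1^\perp$ has rank two, and it must equal $\langle dv,d(y+vx)\rangle$. Similarly, that of $\cD_2^\perp$ is $\langle du,d(y+ux)\rangle$. Both are completely integrable and contain completely integrable subsystems of rank one. This is the more detailed form of part~4 stated in \cite{The08}.
\end{remark}

\section{Concluding remarks}

Three observations take the place of the long calculations in the original proof.
\begin{itemize}
\item The identity \eqref{h} gives a partial connection, and hence a frame on a nine-dimensional manifold, for all generic equations at once.
\item The frame is graded by construction. In the maximally symmetric case, the three relations \eqref{three} and the trace of the grading element determine the symmetry algebra. The other structure constants are never computed.
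\item Once the symmetries are known, the equation is an orbit, and it is found by expanding two vectors in the basis $\gamma'(u),\gamma'(v)$.
\end{itemize}

The paper \cite{The08} also contains determinantal formulas that distinguish the three hyperbolic classes, and a list of some structures with seven- and eight-dimensional symmetry. These results are separate from Theorem~\ref{main} and have not been treated here. Since Proposition~\ref{prop:frame} holds for every generic equation, it may be useful in the submaximal case as well.

\end{document}
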